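\documentclass[a4paper,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}

\title{\textbf{Short signed circuit covers from flows modulo 3}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newenvironment{xcase}[1]{\par\medskip\noindent\textbf{\emph{#1:}}\itshape}{\normalfont\par\smallskip}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\let\phi=\varphi

\begin{document}

\maketitle

\begin{abstract}
  We prove that every flow-admissible signed graph with $m$ edges has a
  signed circuit cover of length at most $(2+1/9)\cdot m$. This improves
  the bound $11/3\cdot m$ of Kaiser, Lukot\!'ka, M\'a\v cajov\'a and
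  Rollov\'a and the later bound $19/6\cdot m$ of Wu and Ye. The proof
  finds edge-disjoint signed circuits that contain all zeros of a
  $\ZZ_3$-flow, and covers the support of that flow by a random process.
  We also obtain the bound $2\cdot m$ for simple cubic graphs, and the
  optimal bound $5/3\cdot m$ for signed graphs without long barbells.
\end{abstract}


\section{Introduction}

The edges of a bridgeless graph can be covered by circuits, and it is a
classical problem to decide how small the sum of their lengths can be
made. The expected answer is due to Alon and Tarsi~\cite{AT}.

\begin{conjecture}
  The edges of a bridgeless graph with $m$ edges can be covered by
  circuits whose lengths sum to at most $7/5\cdot m$.
\end{conjecture}

\noindent The following weaker statement is known.

\begin{theorem}\emph{\cite{AT,BJJ}}\label{thm:BJJ}
  The edges of a bridgeless graph with $m$ edges can be covered by
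  circuits whose lengths sum to at most $5/3\cdot m$.
\end{theorem}

This paper deals with the signed version of the problem. In a
\emph{signed graph} $G$, every edge $e$ carries a sign
$\sigma(e)\in\{1,-1\}$ and is called \emph{positive} or \emph{negative}
accordingly. Loops and parallel edges are allowed. A \emph{circuit} is a
connected 2-regular subgraph. It is \emph{balanced} if the product of its
signs is $1$, and \emph{unbalanced} if not. A signed graph is balanced if
all its circuits are. A \emph{short barbell} consists of two unbalanced
circuits with exactly one common vertex. A \emph{long barbell} consists
of two vertex-disjoint unbalanced circuits and a path between them that
has no internal vertex on either. Balanced circuits and barbells of both
kinds are the \emph{signed circuits}.

A \emph{signed circuit cover} of $G$ is a collection of signed circuits,
possibly with repetitions, whose union contains $E(G)$. The \emph{width}
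of an edge is the number of members that contain it, and the
\emph{length} of the cover is the sum of all widths. We call $G$
\emph{flow-admissible} if it has a signed circuit cover. By a result of
Bouchet~\cite{Bo}, this happens exactly when $G$ has a nowhere-zero
integer flow.

Let $G$ be flow-admissible with $m$ edges. M\'a\v cajov\'a, Raspaud,
Rollov\'a and \v Skoviera~\cite{MRRS} found a cover of length at most
$11\cdot m$. The constant was lowered to $14/3$ by Cheng, Lu, Luo and
Zhang~\cite{CLLZ}, and to $25/6$ by Chen and Fan~\cite{CF}. Kaiser,
Lukot\!'ka, M\'a\v cajov\'a and Rollov\'a~\cite{KLMR} proved the bound
$11/3\cdot m-5/3\cdot\varepsilon_N$, where $\varepsilon_N$ is the least
number of negative edges in a signature with the same balanced circuits.
To our knowledge, the best constant so far is $19/6$, due to Wu and
Ye~\cite{WY2}, who also asked whether $2$ suffices. Our main result is
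the following.

\begin{theorem}\label{thm:main}
  Every flow-admissible signed graph with $m$ edges has a signed circuit
  cover of length at most $19/9\cdot m$ in which every edge has width at
  most $4$.
\end{theorem}

\noindent The constant $19/9$ is also smaller than those obtained earlier
for special classes: $8/3$ for 2-edge-connected graphs with
$\varepsilon_N$ even~\cite{WY2}, $26/9$ for 2-edge-connected cubic
graphs~\cite{WY1}, and $20/9$ for 3-edge-colourable cubic
graphs~\cite{XLH}.

The proofs in~\cite{CLLZ,KLMR,WY2} apply Theorem~\ref{thm:BJJ} to a
balanced subgraph and cover the remaining edges separately. We work
instead with a $\ZZ_3$-flow on the whole graph. Section~\ref{sec:flow}
shows that the support of such a flow can be covered with average width
$5/3$. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from a
structural lemma, which is proved in Section~\ref{sec:packing}.

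No constant below $5/3$ is possible, as is shown by the Petersen graph
whose negative edges form a circuit of length five~\cite{MRRS}. We do not
reach $5/3$ in general, nor do we settle the question of Wu and Ye. In
Section~\ref{sec:alt} we prove that $5/3$ is the right constant for
signed graphs without long barbells, and that $2$ suffices for simple
cubic graphs.


\section{Covering the support of a $\ZZ_3$-flow}\label{sec:flow}

We begin with notation and a few standard facts. A \emph{cycle} is a
subgraph in which all degrees are even. For $U\subseteq V(G)$, the set of
edges with exactly one end in $U$ is denoted by $\delta(U)$. All
probability distributions in this paper are finite.

\begin{observation}\label{obs:cycle}
  Let $F$ be a cycle of a signed graph $G$.
  \begin{itemize}
  \item[(i)] If $F$ contains neither a balanced circuit nor a short
    barbell, then its edges form vertex-disjoint unbalanced circuits.
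  \item[(ii)] If $G$ is connected and has no long barbell, and $F$ has an
    even number of negative edges, then $F$ is an edge-disjoint union of
    signed circuits.
  \end{itemize}
\end{observation}

\begin{proof}
  If two distinct circuits share at least two vertices, then their union
  contains three internally disjoint paths with the same ends, and two of
  these form a balanced circuit. So in (i), the circuits of $F$ are
  pairwise vertex-disjoint, and every edge of $F$ lies on one of them.
  For (ii), remove balanced circuits and short barbells from $F$ as long
  as possible. By (i), an even number of vertex-disjoint unbalanced
  circuits remain. Any two of them would extend to a long barbell of $G$,
  so there are none.
\end{proof}

An \emph{orientation} assigns $\tau(h)\in\{1,-1\}$ to every end $h$ of
every edge, in such a way that $\tau(h)\tau(h')=-\sigma(e)$ for the two
ends $h,h'$ of an edge $e$. The \emph{boundary} of a function $f$ from
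$E(G)$ to an abelian group is
\[
  \partial f(v)=\sum_{h\text{ at }v}\tau(h)f(e_h),
\]
where $e_h$ is the edge with end $h$. If $\partial f=0$, then $f$ is a
\emph{flow}. Reversing both ends of an edge and negating its value does
not change the boundary. \emph{Switching} at $v$ reverses all ends at $v$
and changes the signs of edges accordingly. It preserves flows and the
balance of circuits, and a balanced subgraph can be made all-positive by
switching. Every signed circuit $K$ is the support of an integer flow
$\chi_K$, whose absolute value is $1$ on the circuits of $K$ and $2$ on
the path if $K$ is a long barbell~\cite{Bo}.

We will often \emph{sum the boundary over} a set $U\subseteq V(G)$. In
$\sum_{v\in U}\partial f(v)$, an edge $e\in\delta(U)$ contributes
$\pm f(e)$, a negative edge inside $U$ contributes $\pm 2f(e)$, and all
other edges contribute $0$. In particular, an integer flow is even on
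every bridge, and the edges on which it is odd form a cycle with an even
number of negative edges.

The first step is to lift a $\ZZ_3$-flow to the integers. We use the
Edmonds--Johnson form of the matching polytope theorem; see
also~\cite[Chapter~36]{Sch}. We write $g(S)=\sum_{s\in S}g(s)$.

\begin{theorem}\emph{\cite{EJ}}\label{thm:EJ}
  Let $H$ be an oriented signed graph, let $b\in\ZZ^{V(H)}$ and let
  $l,u\in\ZZ^{E(H)}$. A real solution $x$ of the system $\partial x=b$,
  $l\le x\le u$ is a convex combination of integer solutions if and only
  if
  \begin{equation}\label{eq:blossom}
    \sum_{e\in A}\bigl(u(e)-x(e)\bigr)+
    \sum_{e\in\delta(U)\setminus A}\bigl(x(e)-l(e)\bigr)\ge 1
  \end{equation}
  for all $U\subseteq V(H)$ and $A\subseteq\delta(U)$ such that
  $b(U)+u(A)+l(\delta(U)\setminus A)$ is odd.
\end{theorem}

Integer lifts of nowhere-zero $\ZZ_3$-flows were found by Xu and
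Zhang~\cite{XZ} for bridgeless signed graphs, and by DeVos et
al.~\cite{DLLLZZ} in general. Factor theory is used for a related lifting
problem in~\cite{EH}. What we need in addition is control of the
distribution of the values.

\begin{lemma}\label{l:lift}
  If a signed graph $H$ has a nowhere-zero $\ZZ_3$-flow, then it has a
  random integer flow $\psi$ such that
  \begin{itemize}
  \item[(i)] if $e$ is not a bridge, then $|\psi(e)|$ equals $1$ with
    probability $2/3$ and $2$ with probability $1/3$;
  \item[(ii)] if $e$ is a bridge, then $|\psi(e)|\in\{2,4\}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Orient $H$ so that the given flow is $1$ on every edge. The all-one
  integer vector then has boundary $3b$ for some $b\in\ZZ^{V(H)}$.
  Summing over $U$ shows that $b(U)\equiv|\delta(U)|\pmod 2$. Put
  $u(e)=1$ for all edges, $l(e)=-1$ for bridges, and $l(e)=0$ for the
  other edges. The constant vector $x=1/3$ satisfies $\partial x=b$ and
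  $l\le x\le u$.

  Let us check~\eqref{eq:blossom}. The parity condition on $U$ and $A$
  says that $\delta(U)\setminus A$ contains an odd number of non-bridges.
  Each of these contributes $1/3$ to the left-hand side, and every other
  edge of $\delta(U)$ contributes at least $2/3$. If there are at least
  three such non-bridges, we are done. If there is exactly one, then it
  is not the only edge of $\delta(U)$, and the sum is at least $1/3+2/3$.

  By Theorem~\ref{thm:EJ}, there is a random integer solution $y$ with
  mean $1/3$ on every edge. The vector $\psi=1-3y$ is an integer flow. On
  a non-bridge, $y$ takes the values $0$ and $1$, which gives (i). On a
  bridge, $\psi$ is even and belongs to $\{4,1,-2\}$, which gives (ii).
\end{proof}

The next lemma finds a signed circuit that fits the parities of a flow.
It is in the spirit of the decomposition of integer flows by
M\'a\v cajov\'a and \v Skoviera~\cite{MS}.

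\begin{lemma}\label{l:move}
  Let $\psi$ be an integer flow on a signed graph $H$ that is odd on some
  edge. Then there is a signed circuit $K$ such that $\psi$ is odd on all
  edges of the circuits of $K$ and, if $K$ is a long barbell,
  $\psi\equiv 2\pmod 4$ on all edges of its path.
\end{lemma}

\begin{proof}
  Let $F$ be the cycle formed by the edges with odd values. By
  Observation~\ref{obs:cycle}(i), we may assume that $F$ consists of
  vertex-disjoint unbalanced circuits. Let $C$ be one of them. Delete
  from $H$ all edges whose value is divisible by $4$, and let $Q$ be the
  resulting component that contains $C$. Summing the boundary over $V(Q)$
  modulo $4$, we see that $Q$ contains an even number of negative edges
  of $F$. Hence $Q$ contains a circuit of $F$ other than $C$. A shortest
  path in $Q$ from $C$ to another circuit of $F$ uses no edge of $F$, and
  together with the two circuits it forms the required barbell.
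\end{proof}

\begin{lemma}\label{l:cover}
  If a signed graph $H$ has a nowhere-zero $\ZZ_3$-flow, then it has a
  random signed circuit cover in which every edge has width at most $3$
  and expected width at most $5/3$. An edge that lies on the path of no
  long barbell of $H$ has expected width at most $4/3$.
\end{lemma}

\begin{proof}
  Choose $\psi$ as in Lemma~\ref{l:lift} and start with $\CC=\emptyset$.
  We perform two stages, $j=0$ and then $j=1$. Throughout stage $j$, all
  values of $\psi$ are divisible by $2^j$. As long as $\psi/2^j$ has an
  odd value, we take the signed circuit $K$ given by Lemma~\ref{l:move}
  for $\psi/2^j$, add $K$ to $\CC$, and replace $\psi$ by
  \[
    \psi+2^j\chi_K\qquad\text{or}\qquad\psi-2^j\chi_K,
  \]
  the choice being made by a fresh fair coin. Each step decreases the
  number of odd values of $\psi/2^j$. So stage $j$ ends, and at its end
  all values are divisible by $2^{j+1}$.

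  After both stages, $\psi/4$ is an integer flow. Thus $\psi$ is
  divisible by $4$ on every edge and by $8$ on every bridge. By
  Lemma~\ref{l:lift}, the value of every edge has changed, so $\CC$ is a
  cover.

  Initially, every $|\psi(e)|$ is a power of $2$. Suppose that every
  $|\psi(e)|$ is $0$ or a power of $2$ before a step, and let $e$ be an
  edge of the chosen $K$. Then $|\psi(e)|=2^j$ if $e$ is on a circuit of
  $K$, and $|\psi(e)|=2^{j+1}$ if $e$ is on its path. In both cases
  $|\psi(e)|=|2^j\chi_K(e)|$. So the step either doubles $\psi(e)$ or
  turns it into $0$, each with probability $1/2$ whatever happened
  before. In particular, the values keep their form.

  An edge is used only while its absolute value is $1$, $2$ or $4$. It
  therefore has width at most $3$. Given that its initial absolute value
  is $1$, $2$ or $4$, its expected width is at most
  \[
    1+\tfrac12+\tfrac14=\tfrac74,\qquad 1+\tfrac12=\tfrac32,\qquad 1,
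  \]
  respectively. Hence a bridge has expected width at most $3/2$, and any
  other edge has expected width at most
  $\frac23\cdot\frac74+\frac13\cdot\frac32=\frac53$.

  Finally, let $e$ lie on the path of no long barbell. Since $e$ is
  covered, it is not a bridge. It is never used while $|\psi(e)|=4$, so
  its expected width is at most
  $\frac23\cdot\frac32+\frac13\cdot1=\frac43$.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{packing} in a signed graph $G$ is a set of pairwise edge-disjoint
signed circuits. A \emph{good pair} $(\PP,\phi)$ consists of a packing
$\PP$ and a $\ZZ_3$-flow $\phi$ such that every edge $e$ with $\phi(e)=0$
is covered by $\PP$. For an all-positive bridgeless graph, the existence
of a good pair is Seymour's 6-flow theorem~\cite{Sey}. We need the
following extension, whose proof is postponed to
Section~\ref{sec:packing}.

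\begin{lemma}\label{l:main}
  Every flow-admissible signed graph has a good pair.
\end{lemma}

Let $(\PP,\phi)$ be a good pair. For any choice of $t_K\in\ZZ_3$
($K\in\PP$), we call
\[
  \phi+\sum_{K\in\PP}t_K\chi_K
\]
a \emph{shift} of $\phi$. In a \emph{random shift}, the $t_K$ are
independent and uniform. Since $\chi_K$ is non-zero modulo $3$ on all of
$K$, we have the following.

\begin{observation}\label{obs:shift}
  Every shift of $\phi$ forms a good pair with $\PP$. An edge of
  $K\in\PP$ has value $0$ for exactly one of the three choices of
  $t_K$.\qed
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take a good pair $(\PP,\phi)$ of the given graph $G$, and let $H$ be
  the support of a random shift of $\phi$. Given $H$, let $\CC$ be the
  random cover of $H$ from Lemma~\ref{l:cover}. Every edge outside $H$ is
  covered by $\PP$, so $\PP$ and $\CC$ together form a signed circuit
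  cover of $G$ in which all widths are at most $4$.

  An edge not covered by $\PP$ has expected width at most $5/3$. An edge
  covered by $\PP$ belongs to $H$ with probability $2/3$, so its expected
  width is at most
  \[
    1+\frac23\cdot\frac53=\frac{19}{9}.
  \]
  Thus the expected length is at most $19/9\cdot m$, and some outcome is
  at most that long.
\end{proof}


\section{Finding a good pair}\label{sec:packing}

We use two known theorems. The first is a rooted form of Seymour's
theorem, as stated by DeVos and Nurse. The second is due to DeVos, Li,
Lu, Luo, Zhang and Zhang.

\begin{theorem}\emph{\cite[Theorem~2]{DN}}\label{thm:rooted}
  Let $z$ be a vertex of a $2$-edge-connected unsigned graph. The graph
  has a nowhere-zero $\ZZ_2\times\ZZ_3$-flow $(f_2,f_3)$ such that $f_2$
  vanishes on all edges incident with $z$.
\end{theorem}

\begin{theorem}\emph{\cite[Theorem~1.3]{DLLLZZ}}\label{thm:balanced}
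  Every flow-admissible signed graph has a nowhere-zero
  $\ZZ_2\times\ZZ_3$-flow $(f_2,f_3)$ such that the support of $f_2$
  contains an even number of negative edges.
\end{theorem}

\noindent Theorem~\ref{thm:balanced} does not give a good pair directly,
because the paths needed to join the unbalanced circuits in the support
of $f_2$ may overlap that support and each other. We apply it only to
parts of the graph that have no long barbell. Elsewhere we choose the
barbells first.

\subsection{Barbells that meet all unbalanced circuits}

A family of subgraphs \emph{meets} a circuit if some member shares a
vertex with it.

\begin{lemma}\label{l:complete}
  Let $G$ be a connected, unbalanced, flow-admissible signed graph. Let
  $\BB$ be a packing of barbells that meets every unbalanced circuit of
  $G$ other than loops. Then $G$ has a good pair whose packing consists
  of $\BB$ and some balanced circuits.
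\end{lemma}

\begin{proof}
  Let $X$ be the set of vertices of the members of $\BB$. After
  switching, the only negative edges of $G-X$ are loops. Define an
  unsigned graph $G'$ on $V(G)\setminus X$ and a new vertex $z$ as
  follows. Keep the positive edges of $G-X$. Replace every edge from a
  vertex $v\notin X$ to $X$, and every negative loop at $v\notin X$, by
  an edge $vz$.

  As $G$ is connected and unbalanced, $G'$ is connected. Suppose that $e$
  is a bridge of $G'$, and let $U$ be its side that does not contain $z$.
  In $G$, the edge $e$ is the only one that leaves $U$ or is a negative
  edge inside $U$. Summing the boundary over $U$ shows that every integer
  flow on $G$ vanishes on $e$. This is impossible, since $e$ lies in a
  signed circuit. So $G'$ is 2-edge-connected.

  Orient $G'$ in agreement with $G$ at the vertices outside $X$, and take
  $(f_2,f_3)$ from Theorem~\ref{thm:rooted}. The support of $f_2$ is an
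  all-positive cycle in $G-X$. Decompose it into circuits and add them to
  $\BB$ to obtain a packing $\PP$. Put $\phi=-f_3$ on the negative loops
  of $G-X$, put $\phi=1$ on the edges with both ends in $X$, and put
  $\phi=f_3$ elsewhere. Since $-2=1$ in $\ZZ_3$, we have $\partial\phi=0$
  outside $X$. Moreover, $\phi$ is non-zero on all edges not covered by
  $\PP$.

  It remains to correct the boundary on $X$. If $K$ is a barbell, then
  every function $\beta\colon V(K)\to\ZZ_3$ is the boundary of a function
  on $E(K)$. Indeed, switch so that a spanning tree of $K$ is positive,
  choose the value of one negative edge so that the boundary has the same
  total as $\beta$, and then adjust the values on the tree. Assign each
  vertex of $X$ to one member of $\BB$ containing it, and change $\phi$
  on each member so as to cancel the boundary at the vertices assigned to
  it, leaving the boundary elsewhere unchanged. Now $(\PP,\phi)$ is a
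  good pair.
\end{proof}

A \emph{lollipop rooted at $r$} consists of an unbalanced circuit and a
path, possibly trivial, that starts at $r$ and has exactly its last
vertex on the circuit. Two edge-disjoint lollipops rooted at $r$ with no
other common vertex form a barbell.

\begin{lemma}\label{l:hit}
  Let $r$ be a vertex of a connected signed graph $D$. There is a family
  of pairwise edge-disjoint subgraphs of $D$, consisting of barbells and
  at most one lollipop rooted at $r$, that meets every unbalanced circuit
  and covers every negative loop of $D$.
\end{lemma}

\begin{proof}
  We use induction on $|V(D)|$. If $D$ is balanced, take the empty
  family. Otherwise fix a depth-first search tree rooted at $r$, and let
  $S_v$ be the set consisting of $v$ and its descendants. Choose $v$ so
  that $D[S_v]$ is unbalanced and $S_v$ is minimal. No edge joins the
  subtrees of two different children of $v$, so $D[S_v]-v$ is balanced.

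  If there are negative loops at $v$, select all of them. If not, select
  one unbalanced circuit of $D[S_v]$; it passes through $v$. Let $Y$ be
  the vertex set of the selected circuits. Pair up the selected circuits
  into short barbells, leaving at most one circuit $C$ unpaired. If
  $v=r$, these barbells and $C$, viewed as a lollipop, form the required
  family.

  Otherwise let $p$ be the parent of $v$, and let $D'$ be the component
  of $D-Y$ containing $r$. It contains all vertices outside $S_v$, so the
  other components of $D-Y$ lie in $D[S_v]-v$ and are balanced. If $C$
  exists, add to $D'$ a new negative loop $\ell$ at $p$. Apply the
  induction hypothesis to $D'$ and $r$. In the member that contains
  $\ell$, replace $\ell$ by the tree edge $pv$ and the circuit $C$. As
  $Y$ is disjoint from $V(D')$, that member remains a barbell or a
  lollipop rooted at $r$. Finally, add the short barbells formed at $v$.

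  Every unbalanced circuit of $D$ has a vertex in $Y$ or lies in $D'$,
  and every negative loop was selected or lies in $D'$. So the family has
  the required properties.
\end{proof}

If Lemma~\ref{l:hit} produces no lollipop, then Lemma~\ref{l:complete}
applies at once. The remaining task is to deal with a possible lollipop.

\subsection{Proof of Lemma~\ref{l:main}}

We use induction on the number of edges of the flow-admissible signed
graph $G$. We may assume that $G$ is connected. We may also assume that
it has no positive loops, since these can be given the value $1$. If $G$
has no long barbell, then Theorem~\ref{thm:balanced} and
Observation~\ref{obs:cycle}(ii) give a good pair. So let $G$ contain a
long barbell.

\begin{xcase}{Case A}
  The graph $G$ has a negative loop $\ell$.
\end{xcase}

Let $r$ be the vertex of $\ell$, and apply Lemma~\ref{l:hit} to $G-\ell$
and $r$. If the family contains a lollipop, turn it into a barbell by
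adding $\ell$. Lemma~\ref{l:complete} now gives a good pair.

\medskip
From now on, $G$ is loopless. If $G$ has no cut-vertex, put $Q=G$ and
$W_0=V(G)$. Otherwise let $Q$ be an end-block with cut-vertex $c$, and
put $W_0=V(Q)\setminus\{c\}$ and $G_0=G-W_0$. In this situation, a signed
circuit with edges in both $Q$ and $G_0$ is the union of two lollipops
rooted at $c$, one on each side. If $Q$ or $G_0$ is balanced, there is no
such signed circuit. Then both graphs are flow-admissible, and good pairs
for them combine into one for $G$. So we may assume that $Q$ and $G_0$
are unbalanced.

In either situation, $Q$ has no cut-vertex, $G[W_0]$ is connected, and
all neighbours of vertices of $W_0$ lie in $Q$.

\begin{xcase}{Case B}
  The graph $G[W_0]$ contains a long barbell.
\end{xcase}

Choose a minimal set $W\subseteq W_0$ such that $G[W]$ is connected and
contains a long barbell, and $G-W$ is connected or empty. The set $W_0$
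itself has these properties. Let $K$ be a long barbell in $G[W]$.

Suppose that $W=V(G)$. Then $G=Q$, so $G-a$ is connected for every vertex
$a$. By minimality, $K$ contains every vertex, and
Lemma~\ref{l:complete} applies to $\{K\}$.

We may thus assume that $D=G-W$ is non-empty. It contains a vertex of
$Q$. Let $A$ be the set of vertices of $W$ that have a neighbour in $D$.
Since $Q$ has no cut-vertex, $|A|\ge2$.

\begin{claim}\label{cl:critical}
  If $a\in A$, then $G[W]-a$ has no long barbell. In particular,
  $A\subseteq V(K)$.
\end{claim}

Suppose that a component of $G[W]-a$, with vertex set $W'$, contains a
long barbell. The vertex $a$ has a neighbour in $D$ and in every
component of $G[W]-a$. So $G-W'$ is connected, contrary to the minimality
of $W$. This proves the claim.

\begin{claim}\label{cl:lollipop}
  There is a lollipop $L\subseteq K$, rooted at a vertex $a\in A$, such
  that $A\subseteq V(L)$ and $G[W]-V(L)$ is balanced.
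\end{claim}

Let $K$ consist of circuits $C_0,C_1$ and a path $P$ from $x_0\in V(C_0)$
to $x_1\in V(C_1)$. If $A\subseteq V(P)$, let $a$ be the vertex of $A$
closest to $x_0$ on $P$, and let $L$ consist of $C_1$ and the part of $P$
from $a$ to $x_1$. Here $a\ne x_1$ because $|A|\ge2$. Otherwise we may
assume by symmetry that $A$ contains a vertex of $C_0-x_0$. Walk around
$C_0$ from $x_0$, and let $a$ be the first vertex of $A$ after $x_0$. Let
$L$ consist of the rest of this walk, from $a$ to $x_0$, together with
$P$ and $C_1$. In both cases $A\subseteq V(L)$, and $L-a$ is connected
and contains $C_1$.

Suppose that a component $S$ of $G[W]-V(L)$ is unbalanced. As $S$ avoids
$A$, all its neighbours lie on $L$. As $a$ is not a cut-vertex of $Q$,
one of them lies on $L-a$. Hence a component of $G[W]-a$ contains both
$S$ and $C_1$, and therefore a long barbell. This contradicts
Claim~\ref{cl:critical} and proves Claim~\ref{cl:lollipop}.

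\medskip
Let $r$ be a neighbour of $a$ in $D$, and apply Lemma~\ref{l:hit} to $D$
and $r$. If the family contains no lollipop, add $K$ to it. If it does,
extend the lollipop to a long barbell by an edge $ra$ and by $L$. Either
way we get a packing $\BB$ of barbells whose vertices include $V(L)$, and
hence $A$. A circuit not met by $\BB$ lies in $D$ or in $G[W]-V(L)$, and
so it is balanced. Lemma~\ref{l:complete} gives a good pair.

\begin{xcase}{Case C}
  The graph $G[W_0]$ contains no long barbell.
\end{xcase}

Now $G$ has a cut-vertex, and the connected graph $G[W_0]=Q-c$ has no two
vertex-disjoint unbalanced circuits. As in~\cite{KLMR}, we split $G$ at
$c$ and let a loop stand for the missing side. Obtain $G_0^+$ and $Q^+$
from $G_0$ and $Q$ by adding negative loops $\ell_0$ and $\ell_1$ at $c$,
respectively. Both graphs are flow-admissible. Indeed, in a signed
circuit of $G$ that uses both sides, either lollipop can be replaced by
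the new loop. Each new loop lies in a barbell because $G_0$ and $Q$ are
connected and unbalanced.

\begin{claim}\label{cl:both}
  The graph $Q^+$ has a good pair whose packing covers $\ell_1$, and also
  a good pair whose packing does not cover $\ell_1$.
\end{claim}

For the first pair, choose an unbalanced circuit $C$ of $Q$, avoiding $c$
if possible, and extend it to a lollipop $L$ in $Q$ rooted at $c$. Then
$Q-V(L)$ is balanced. Apply Lemma~\ref{l:complete} to the barbell formed
by $L$ and $\ell_1$.

For the second pair, suppose first that $Q$ contains a long barbell $K$.
Then $K$ contains $c$, and one of its circuits avoids $c$. So $Q-V(K)$ is
balanced, and Lemma~\ref{l:complete} applied to $\{K\}$ gives the pair.

Suppose now that $Q$ has no long barbell. Take three disjoint copies of
$Q$, and join the three copies of $c$ to a new vertex by positive edges.
This graph is flow-admissible: in a signed circuit of $Q^+$, the loop
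$\ell_1$ can be replaced by a lollipop that runs through the new vertex
into another copy. Take $(f_2,f_3)$ from Theorem~\ref{thm:balanced}. The
three new edges are bridges, so $f_2$ vanishes on them and $f_3$ does
not. The support of $f_2$ cannot have an odd number of negative edges in
all three copies. Consider a copy of $Q$ in which this number is even. By
Observation~\ref{obs:cycle}(ii), the support of $f_2$ in this copy
decomposes into a packing. The restriction of $f_3$ to the copy has
non-zero boundary at $c$ and zero boundary elsewhere, so it extends to a
flow on $Q^+$ that is non-zero on $\ell_1$. This proves
Claim~\ref{cl:both}.

\medskip
By induction, $G_0^+$ has a good pair $(\PP_0,\phi_0)$. By
Claim~\ref{cl:both}, $Q^+$ has a good pair $(\PP_1,\phi_1)$ such that
$\PP_1$ covers $\ell_1$ if and only if $\PP_0$ covers $\ell_0$. Orient
the two loops oppositely. We can arrange that
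$\phi_0(\ell_0)=\phi_1(\ell_1)$. If the loops are not covered, both
values are non-zero, and we negate $\phi_1$ if necessary. If they are
covered, we replace $\phi_1$ by a suitable shift.

After deleting the loops, $\phi_0$ and $\phi_1$ together form a flow on
$G$. If the loops were covered, their two barbells become lollipops
rooted at $c$, which we merge into one barbell. The result is a good pair
of $G$, and Lemma~\ref{l:main} is proved.\qed


\section{Alternative bounds}\label{sec:alt}

The proof of Theorem~\ref{thm:main} bounds the expected width of each
edge separately. The theorem therefore holds with arbitrary non-negative
edge lengths, $m$ being replaced by their sum. Furthermore, a loop is
never on the path of a barbell, so by Lemma~\ref{l:cover} its expected
width is at most $1+\frac23\cdot\frac43=\frac{17}9$. A graph with
$\lambda$ loops thus has a cover of length at most
$19/9\cdot m-2/9\cdot\lambda$. Random switching shows that
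$\varepsilon_N\le(m+\lambda)/2$, so this is below the bound
$11/3\cdot m-5/3\cdot\varepsilon_N$ of~\cite{KLMR} for every graph with
at least one edge.

For graphs without long barbells, which are known to have nowhere-zero
6-flows when flow-admissible~\cite{LLSSZ}, we can determine the optimal
constant. The next theorem contains Theorem~\ref{thm:BJJ}. Its proof
exchanges cycles by symmetric difference, as is usual for unsigned
graphs~\cite{AT,BJJ,Fan}.

\begin{theorem}\label{thm:nolong}
  Every flow-admissible signed graph with $m$ edges and no long barbell
  has a signed circuit cover of length at most $5/3\cdot m$. The constant
  $5/3$ is best possible.
\end{theorem}

\begin{proof}
  We may assume that the graph is connected. Choose a good pair
  $(\PP,\phi)$ for which the union $F$ of the members of $\PP$ has the
  smallest possible number $f$ of edges. As there are no long barbells,
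  $F$ is a cycle with an even number of negative edges.

  Let $\phi'$ be a random shift of $\phi$, with support $H$. By
  Lemma~\ref{l:cover}, $H$ is covered by its own signed circuits, so it
  has no bridge. Take the random flow $\psi$ on $H$ from
  Lemma~\ref{l:lift}, and let $O$ be the set of edges on which $\psi$ is
  odd. An edge of $F$ belongs to $O$ with probability $4/9$, and any
  other edge does so with probability $2/3$.

  The symmetric difference of $F$ and $O$ is a cycle with an even number
  of negative edges, and it contains all zeros of $\phi'$. By
  Observation~\ref{obs:cycle}(ii), it decomposes into a packing that
  forms a good pair with $\phi'$. By minimality, $f$ is at most the
  expected size of this symmetric difference:
  \[
    f\le\tfrac59f+\tfrac23(m-f).
  \]
  Hence $f\le 3/5\cdot m$. Now cover $H$ using Lemma~\ref{l:cover}, with
  expected width at most $4/3$ on every edge, and add $\PP$. The expected
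  length is at most
  \[
    f+\tfrac43\bigl(m-\tfrac13f\bigr)=\tfrac43m+\tfrac59f\le\tfrac53m.
  \]

  For sharpness, take the Petersen graph whose negative edges form a
  circuit of length five. Its shortest signed circuit cover has length
  $25$~\cite{MRRS}. Two vertex-disjoint circuits in this graph form a
  2-factor, and every 2-factor has three or five negative edges. So only
  one of the two circuits is unbalanced, and there is no long barbell.
\end{proof}

In a cubic graph a packing cannot be large, and this answers the question
of Wu and Ye for simple cubic graphs.

\begin{theorem}\label{thm:cubic}
  Every flow-admissible simple cubic signed graph with $m$ edges has a
  signed circuit cover of length at most $2\cdot m$.
\end{theorem}

\begin{proof}
  Let $(\PP,\phi)$ be a good pair. By Observation~\ref{obs:shift}, some
  shift of $\phi$ has at least $\lceil|E(K)|/3\rceil$ zeros on each
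  $K\in\PP$. Covering its support by Lemma~\ref{l:cover} and adding
  $\PP$, we obtain a cover of length at most
  \[
    \tfrac53m+\sum_{K\in\PP}g(|E(K)|),\qquad\text{where}\quad
    g(k)=k-\tfrac53\lceil k/3\rceil\le\tfrac49k.
  \]
  We claim that $g(|E(K)|)\le|V(K)|/2$. This is clear if $K$ is a
  circuit. Otherwise $K$ is a long barbell with $k\ge7$ edges and $k-1$
  vertices. The claim then follows from $g(7)=2$, $g(8)=3$, and
  $4k/9\le(k-1)/2$ for $k\ge9$. The members of $\PP$ are vertex-disjoint
  because the graph is cubic, so the sum is at most half the number of
  vertices, which is $m/3$.
\end{proof}

For general signed graphs, the optimal constant lies between $5/3$ and
$19/9$. If the packing of a good pair covers $f$ edges, then the argument
of Section~\ref{sec:proof} gives a cover of length at most
$f+5/3\cdot(m-f/3)$. The bound $2\cdot m$ would therefore follow from
either of two statements: that there is always a good pair with
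$f\le3/4\cdot m$, or that Lemma~\ref{l:cover} holds with $3/2$ in place
of $5/3$. We have not been able to prove either of them.


\begin{thebibliography}{99}

\bibitem{AT} N.~Alon and M.~Tarsi, Covering multigraphs by simple
  circuits, \emph{SIAM J. Algebraic Discrete Methods} 6 (1985), 345--350.

\bibitem{BJJ} J.-C.~Bermond, B.~Jackson and F.~Jaeger, Shortest coverings
  of graphs with cycles, \emph{J. Combin. Theory Ser. B} 35 (1983),
  297--308.

\bibitem{Bo} A.~Bouchet, Nowhere-zero integral flows on a bidirected
  graph, \emph{J. Combin. Theory Ser. B} 34 (1983), 279--292.

\bibitem{CF} J.~Chen and G.~Fan, Short signed circuit covers of signed
  graphs, \emph{Discrete Appl. Math.} 235 (2018), 51--58.

\bibitem{CLLZ} J.~Cheng, Y.~Lu, R.~Luo and C.-Q.~Zhang, Shortest circuit
  covers of signed graphs, arXiv:1510.05717.

\bibitem{DLLLZZ} M.~DeVos, J.~Li, Y.~Lu, R.~Luo, C.-Q.~Zhang and
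  Z.~Zhang, Flows on flow-admissible signed graphs, \emph{J. Combin.
  Theory Ser. B} 149 (2021), 198--221; arXiv:1908.10853.

\bibitem{DN} M.~DeVos and K.~Nurse, A short proof of Seymour's 6-flow
  theorem, arXiv:2307.04768.

\bibitem{EH} H.~Echeverr\'ia and O.~Henderschedt, Every flow-admissible
  signed graph has a nowhere-zero 8-flow, arXiv:2612.06685.

\bibitem{EJ} J.~Edmonds and E.~L.~Johnson, Matching: a well-solved class
  of integer linear programs, in: \emph{Combinatorial Structures and
  Their Applications}, Gordon and Breach, New York, 1970, 89--92.

\bibitem{Fan} G.~Fan, Integer flows and cycle covers, \emph{J. Combin.
  Theory Ser. B} 54 (1992), 113--122.

\bibitem{KLMR} T.~Kaiser, R.~Lukot\!'ka, E.~M\'a\v cajov\'a and
  E.~Rollov\'a, Shorter signed circuit covers of graphs, \emph{J. Graph
  Theory} 92 (2019), 39--56; arXiv:1706.03808.

\bibitem{LLSSZ} Y.~Lu, R.~Luo, M.~Schubert, E.~Steffen and C.-Q.~Zhang,
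  Flows on signed graphs without long barbells, arXiv:1908.11004.

\bibitem{MRRS} E.~M\'a\v cajov\'a, A.~Raspaud, E.~Rollov\'a and
  M.~\v Skoviera, Circuit covers of signed graphs, \emph{J. Graph Theory}
  81 (2016), 120--133.

\bibitem{MS} E.~M\'a\v cajov\'a and M.~\v Skoviera, Characteristic flows
  on signed graphs and short circuit covers, \emph{Electron. J. Combin.}
  23(3) (2016), P3.30.

\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra
  and Efficiency}, Springer, Berlin, 2003.

\bibitem{Sey} P.~D.~Seymour, Nowhere-zero 6-flows, \emph{J. Combin.
  Theory Ser. B} 30 (1981), 130--135.

\bibitem{WY1} Y.~Wu and D.~Ye, Circuit covers of cubic signed graphs,
  arXiv:1609.03620.

\bibitem{WY2} Y.~Wu and D.~Ye, Minimum $T$-joins and signed-circuit
  covering, arXiv:1803.03696.

\bibitem{XLH} R.~Xu, J.~Li and X.~Hou, A note on shortest circuit cover
  of 3-edge colorable cubic signed graphs, arXiv:2204.05865.

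\bibitem{XZ} R.~Xu and C.-Q.~Zhang, On flows in bidirected graphs,
  \emph{Discrete Math.} 299 (2005), 335--343.

\end{thebibliography}

\end{document}
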